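\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lz}{\Lambda_{\geq0}}
\newcommand{\Lp}{\Lambda_{>0}}
\newcommand{\wh}{\widehat}
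\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Relative symplectic cohomology of invariant subsets\\ in toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dickstein and Ganor computed relative symplectic cohomology over the Novikov ring for balls in $\CP^n$ and their complements. We compute it, together with the restriction maps, for every compact torus-invariant subset of every closed toric Fano manifold, equipped with any toric symplectic form. The answer is the cohomology of an explicit Koszul complex built from the Landau--Ginzburg potential. On an arbitrary closed toric manifold the same formula holds modulo $T^\hbar$, where $\hbar$ is the least area of an invariant sphere of non-positive Chern number. As an application, we bound the stable displacement energy of convex toric domains in $\CP^n$ from below in terms of their higher capacities.
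\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Relative symplectic cohomology, due to Varolg\"une\c s \cite{V21}, attaches a module $SH^*_M(K;\Lz)$ over the Novikov ring to a compact subset $K$ of a closed symplectic manifold $M$. After the Novikov variable is inverted, its non-vanishing is equivalent to the heaviness of $K$ \cite{MSV}. The torsion, which this inversion destroys, is a quantitative invariant. It bounds the displacement energy \cite{V18} and the stable displacement energy \cite{DG} from below, and it obstructs certain Hamiltonian isotopies \cite{DGZ}.

The torsion is hard to compute. Dickstein--Ganor \cite{DG} determined it for balls in $\CP^n$, their complements and their boundaries, by finding the Floer complexes of radial Hamiltonians. Their argument uses the $\mathrm U(n)$-symmetry of these sets. Ellipsoids in $\CP^n$, balls in other toric manifolds and polydisks in $S^2\times S^2$ are left open in \cite[Section 1.7]{DG}. Subsequently, Jo--Kang \cite{JK} treated circle bundles around smooth divisors in monotone manifolds, with the Novikov variable inverted.

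In this paper we give one formula for all compact invariant subsets of toric Fano manifolds.

\subsection{Main results}

The statements use the following notation.

\begin{itemize}
\item \textbf{Novikov modules.} We write $\Lambda$ for the Novikov field over $\Q$, with variable $T$ and valuation $\val$. The submodules $\Lambda_{\geq a}$ and $\Lambda_{>a}$ are defined by the valuation, and $\Lambda_{(0,a]}=\Lp/\Lambda_{>a}$. For a $\Lz$-module $C$ we put $C/T^A=C/T^AC$ and $\wh C=\varprojlim_A C/T^A$.

\item \textbf{Toric manifolds.} Let $(M^{2n},\omega)$ be a closed toric symplectic manifold with moment map $\mu$ and polytope
\[
\Pi=\{b\in\R^n\mid \ell_i(b):=\ip{\nu_i}{b}+c_i\geq0,\ 1\le i\le N\},
\]
where $\nu_i\in\Z^n$ are the primitive inward normals. The compact invariant subsets of $M$ are the sets $\mu^{-1}(P)$ with $P\subset\Pi$ compact. The preimage of an edge of $\Pi$ is a sphere. Let $\hbar$ be the least area of such a sphere with $c_1\leq0$, and let $\hbar=\infty$ if there is none. By the toric Kleiman criterion, $\hbar=\infty$ exactly when $M$ is Fano. We do not assume that $\omega$ is monotone.

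\item \textbf{The Koszul complex.} In $\Lambda[y_1^{\pm1},\dots,y_n^{\pm1}]$ consider
\[
z_i=T^{c_i}y^{\nu_i},\qquad W=z_1+\dots+z_N,\qquad W_j=y_j\,\partial W/\partial y_j.
\]
For compact $P\subset\Pi$ set
\[
\cO(P)=\bigoplus_{m\in\Z^n}\Lambda_{>-\min_P\ip m\cdot}\;y^m,\qquad
\cK(P)=\Big(\cO(P)\otimes\textstyle\bigwedge^\bullet\Q^n,\ \ d_W=\sum_i z_i\,\nu_i\wedge{}\Big),
\]
with $\min_\varnothing=+\infty$. Since $\ell_i\geq0$ on $\Pi$, multiplication by $z_i$ preserves $\cO(P)$. Thus $\cK(P)$ is the Koszul complex of $W_1,\dots,W_n$. If $m=\sum v_i\nu_i$, we give $y^m\otimes\bigwedge^k\Q^n$ the degree $n-k+2\sum v_i$. This is well defined modulo twice the minimal Chern number.

Replacing $>$ by $\geq$ in the definition of $\cO(P)$ gives a ring $\cO_{\geq0}(P)$. Put
\[
r(P)=\inf\big\{r>0\ \big|\ T^r\in(W_1,\dots,W_n)\subset\wh\cO_{\geq0}(P)\big\}\in[0,\infty].
\]

\item \textbf{\v Cech complexes.} Fix a triangulation of $\Pi$, and let $\cU_j$ be the set of closed $n$-simplices of its $j$-th barycentric subdivision. Let $F$ be a presheaf of complexes on the compact subsets of $\Pi$, for example $\cK$. Denote by $\check C_j(P;F)$ the total alternating \v Cech complex of the cover $\{P\cap\sigma\}_{\sigma\in\cU_j}$. Each simplex of $\cU_{j+1}$ lies in a unique simplex of $\cU_j$, so we can form $\check C(P;F)=\varinjlim_j\check C_j(P;F)$.
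\end{itemize}

\begin{thm}\label{thm:main}
Let $M$ be a closed toric Fano manifold and let $P\subset\Pi$ be compact.
\begin{enumerate}
\item If $P$ is convex, then $SH^*_M(\mu^{-1}(P);\Lz)\cong H^*\big(\wh\cK(P)\big)$.
\item In general, $SH^*_M(\mu^{-1}(P);\Lz)$ is the cohomology of the completion of $\check C(P;\cK)$. If $P$ is a finite union of compact convex sets, the \v Cech complex of this one cover may be used instead.
\end{enumerate}
\end{thm}

Without the Fano condition we obtain the following.

\begin{thm}\label{thm:general}
Let $M$ be any closed toric symplectic manifold and let $0<A\leq\hbar$ be finite.
\begin{enumerate}
\item For every compact $P\subset\Pi$ we have $SH^*_M(\mu^{-1}(P);\Lz/T^A)\cong H^*\big(\check C(P;\cK)/T^A\big)$. If $P$ is convex, this equals $H^*(\cK(P)/T^A)$.
\item If $P$ is convex and $2r(P)<\hbar$, then $SH^*_M(\mu^{-1}(P);\Lz)\cong H^*\big(\wh\cK(P)\big)$.
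\end{enumerate}
\end{thm}

Here coefficients in $\Lz/T^A$ mean that the defining complex is reduced modulo $T^A$.

A ball in $\CP^n$, the complement of its interior, and its boundary all have convex moment images, so they are special cases of Theorem~\ref{thm:main}(i). For ellipsoids the Koszul complex collapses to two terms. Normalize $\CP^n$ so that $\Pi$ is the unit simplex. For $0<a_1\leq\dots\leq a_n<1$ let $E(a)=\mu^{-1}\{\sum b_i/a_i\leq1\}$. Let $\lambda_1\leq\lambda_2\leq\cdots$ list the positive multiples of $a_1,\dots,a_n$ with repetitions, and put $\lambda_j=0$ for $j\leq0$.

\begin{thm}\label{thm:ellipsoid}
The module $SH^*_{\CP^n}(E(a);\Lz)$ vanishes in odd degrees. Its even part is the cokernel of the endomorphism
\begin{equation}\label{eq:zigzag}
e_j\longmapsto T^{\lambda_{j+1}-\lambda_j}\,e_j-T^{1+\lambda_{j+1}-\lambda_{j+n+1}}\,e_{j+n+1}
\end{equation}
of the completion of $\bigoplus_{j\geq0}\Lp\,e_j$, where $\deg e_j=-2j$ modulo $2n+2$. If $\lambda_{n+1}<1$, this cokernel is $\bigoplus_{j\geq0}\Lambda_{(0,\lambda_{j+1}-\lambda_j]}$.
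\end{thm}

\begin{rem}
For the ball of capacity $\Delta$ we have $\lambda_j=\lceil j/n\rceil\Delta$. Cancelling the entries of \eqref{eq:zigzag} that equal $1$ leaves a zigzag with weights $T^\Delta$ and $T^{n(1-\Delta)}$. This is the complex behind \cite[Theorem 1.1]{DG}. Balls in other toric manifolds and polydisks are worked out in Examples~\ref{ex:vertex} and~\ref{ex:polydisk}.
\end{rem}

\subsection{Restriction maps}

If $P'\subset P$, then $\cK(P)$ is a subcomplex of $\cK(P')$.

\begin{thm}\label{thm:res}
Under the isomorphisms of Theorem~\ref{thm:main} and Theorem~\ref{thm:general}(i), the restriction maps are induced by these inclusions.
\end{thm}

This includes the restriction from the complement of a toric ball to a toric ball inside it, which was asked for in \cite[Section 1.3]{DG}.

\subsection{Stable displaceability and computational results}

The capacity of a $\Lz$-module $V$ is $c(V)=\inf\{r>0\mid T^rV=0\}$. By \cite[Theorem 1.11]{DG}, the stable displacement energy of any compact $K\subset M$ satisfies $e_{st}(K)\geq c(SH^*_M(K;\Lz))$.

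Let $X=\mu^{-1}(P)\subset\CP^n$ be a convex toric domain, meaning that $\{b\in\R^n\mid(|b_1|,\dots,|b_n|)\in P\}$ is convex. By \cite[Theorem 1.6]{GH}, its Gutt--Hutchings capacities as a domain in $\C^n$ are
\[
c^{GH}_k(X)=\min\big\{\max\nolimits_P\ip m\cdot\ \big|\ m\in\Z^n_{\geq0},\ m_1+\dots+m_n=k\big\}.
\]
For $X=E(a)$ these are the numbers $\lambda_k$.

\begin{thm}\label{thm:energy}\leavevmode
\begin{enumerate}
\item If $M$ is toric Fano and $P$ is convex, then $c\big(SH^*_M(\mu^{-1}(P);\Lz)\big)=r(P)$.
\item Every convex toric domain $X\subset\CP^n$ satisfies
\[
e_{st}(X)\ \geq\ c\big(SH^*_{\CP^n}(X;\Lz)\big)\ \geq\ \sup_{l\geq0}\big(c^{GH}_{(n+1)l+1}(X)-l\big).
\]
\item For $X=E(a)$ with $\sum1/a_i>n+1$, the second inequality is an equality. If $\sum1/a_i\leq n+1$, the capacity is infinite.
\end{enumerate}
\end{thm}

\begin{exam}
For a stably displaceable ball, the capacity equals the Gromov width \cite{DG}. This fails for ellipsoids. If $\frac14<t<\frac5{18}$, then $E(2t,3t)\subset\CP^2$ misses the Clifford torus, so it is stably displaceable by \cite{EP}. Its Gromov width is $2t$, whereas taking $l=1$ gives $e_{st}\geq\lambda_4-1=6t-1>2t$.
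\end{exam}

\subsection{A brief review of the proof of Theorem~\ref{thm:main}}

We do not list the orbits of an acceleration datum. Instead we extend both sides from subsets of $\Pi$ to functions on $\Pi$, and construct a natural map from the Koszul complex to the Floer complex.

The map counts thimbles $u\colon\C\to M$ that behave like $z^m\cdot p$ near the origin, with $p$ in the open orbit and a constraint on the argument of $p$. When an intersection point of $u$ with the $i$-th toric divisor runs into the origin, $m$ jumps to $m+\nu_i$. This degeneration has codimension one and produces $d_W$. A sharp energy estimate shows that the map is defined over the Novikov ring.

For a generic affine function, the only orbits are the fixed points of the torus, and constant thimbles show that the map is a quasi-isomorphism. A subdivision argument based on the Mayer--Vietoris property extends this to convex functions, and hence to convex sets. Descent then handles all compact sets.

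\subsection{Discussion}

\paragraph{Earlier work.}
The potential $W$ is the disk potential of the toric fibers \cite{CO}. For $P=\Pi$, Theorem~\ref{thm:main} is the additive part of the presentation of quantum cohomology as a Jacobian ring, due to Batyrev and Givental \cite{Ba,Gi}. That presentation was proved over the Novikov ring by Fukaya--Oh--Ohta--Ono \cite{FOOO} and Smith \cite{Sm}. Our Lemma~\ref{lem:affine-alg} is a variant of Smith's reduction to the Stanley--Reisner ring.

The expectation that Floer theory over a subset of the base sees an affinoid piece of the mirror goes back to Seidel \cite{Se12}. It has been developed for Lagrangian torus fibrations by Groman--Varolg\"une\c s and Groman \cite{GV,Gr1,Gr2}.

Our comparison map is a form of the log PSS map of Ganatra--Pomerleano \cite{GP}. Related deformations by a divisor appear in \cite{BSV,BES,PS}. Twisting by circle actions is Seidel's construction \cite{Se97}, applied to toric manifolds in \cite{MT,Ir,RZ}. The acyclicity result behind Proposition~\ref{prop:MV} is due to Varolg\"une\c s.

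\paragraph{What remains open.}
For non-Fano $M$ one expects Theorem~\ref{thm:main} to hold with $W$ replaced by the corrected potential of \cite{FOOO}. We do not prove this. Our argument needs sphere bubbles to have positive Chern number, and so it stops at energy $\hbar$. We also do not compute the product, and we do not claim that the bounds on $e_{st}$ are sharp.

\paragraph{Organization of the paper.}
Section~\ref{s:setting} fixes conventions and treats the algebra. Section~\ref{s:Floer} defines the Floer complex of a function on $\Pi$. Section~\ref{s:thimbles} constructs the comparison map. Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:res} are proved in Section~\ref{s:proofs}, and Theorems~\ref{thm:ellipsoid} and~\ref{thm:energy} in Section~\ref{s:torsion}.

\section{Geometric setting and algebra}\label{s:setting}

\subsection{Conventions}

We use the sign conventions of \cite{DG}. Thus $\omega(X_H,\cdot)=dH$, and the Floer equation is $\partial_su+J(\partial_tu-X_{H_s})=0$. A cylinder from an orbit $x_-$ of $H_-$ to an orbit $x_+$ of $H_+$ is counted with weight $T^{E_{top}}$, where
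\[
E_{top}(u)=\int u^*\omega+\int_0^1H_+(x_+)\,dt-\int_0^1H_-(x_-)\,dt .
\]
We identify $\R\times S^1$ with $\C^*$ by $z=e^{2\pi(s+it)}$.

Throughout, $J$ is the invariant K\"ahler structure given by the Delzant construction. Let $D=D_1\cup\dots\cup D_N$ be the toric divisor. We identify $M\setminus D$ with the complex torus $\T_\C=(\C^*)^n$, and write $\theta\colon\T_\C\to\T=\R^n/\Z^n$ for the argument divided by $2\pi$. For $m\in\Z^n$, let $z^m\in\T_\C$ be the corresponding one-parameter subgroup. Signs are chosen so that $z^{\nu_i}$ tends to a point of $D_i$ as $z\to0$. Then
\[
\omega=d\vartheta\ \text{ on }M\setminus D,\qquad\text{where }\vartheta=\ip\mu{d\theta}.
\]
The Hamiltonian $-\ip m\mu$ generates the rotation $e^{2\pi imt}$, and the gradient flow of $\ip m\mu$ is $e^{2\pi ms}$.

Under the action of $\T_\C$, every holomorphic curve degenerates to a sum of the spheres lying over the edges of $\Pi$. Hence \emph{a non-constant holomorphic sphere of area less than $\hbar$ has $c_1\geq1$}.

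Let $u$ be a holomorphic map from a closed disk to $M$ whose boundary avoids $D$. List its intersections with the components of $D$, with multiplicities, as points $\zeta_k$ with $u(\zeta_k)\in D_{i_k}$. In toric charts one sees that
\begin{equation}\label{eq:factor}
u(z)=\prod_k(z-\zeta_k)^{\nu_{i_k}}\cdot\gamma(z),\qquad\text{with $\gamma$ holomorphic and $\T_\C$-valued.}
\end{equation}
Since $\ip{\nu_i}\mu=-c_i$ on $D_i$, Stokes' theorem gives
\begin{equation}\label{eq:Stokes}
\int u^*\omega=\int_\partial u^*\vartheta+\sum_kc_{i_k}.
\end{equation}
For a germ $u$ at $0$ that is not contained in $D$, the \textbf{order} $\ord u\in\Z^n$ is the unique $m$ such that $z^{-m}\cdot u$ extends over $0$ with value in $\T_\C$.

\subsection{Novikov modules}

Torsion-free $\Lz$-modules are flat. The next lemma will usually be applied to mapping cones.

\begin{lemma}\label{lem:modT}
Let $C$ be a complex of torsion-free $\Lz$-modules. If $C/T^A$ is acyclic for one $A>0$, then it is acyclic for all $A>0$, and $\wh C$ is acyclic.
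\end{lemma}

\begin{proof}
The complex $C/T^A$ is acyclic if and only if $T^A$ acts bijectively on $H(C)$. This condition does not depend on $A$. The complex $\wh C$ is then the limit of a tower of surjections between acyclic complexes, so it is acyclic.
\end{proof}

Call a module $V$ \textbf{firm} if multiplication $\Lp\otimes V\to V$ is an isomorphism. Since $\Lp$ is flat, the five lemma shows that firmness of two terms of an exact triangle implies firmness of the third. Since $\Lp=\Lp^2$, \emph{a firm module annihilated by $\Lp$ is zero}.

\subsection{Koszul complexes of functions}

For a lower semicontinuous function $f\colon\Pi\to(-\infty,\infty]$ put
\[
\cO(f)=\bigoplus_m\Lambda_{>-\min_\Pi(\ip m\cdot+f)}\,y^m,\qquad\cK(f)=\big(\cO(f)\otimes\textstyle\bigwedge^\bullet\Q^n,\ d_W\big).
\]
If $f_P$ equals $0$ on $P$ and $+\infty$ elsewhere, then $\cK(f_P)=\cK(P)$. If $f\leq f'$, then $\cK(f)\subset\cK(f')$. If $f_j$ increases to $f$, then $\cK(f)=\bigcup_j\cK(f_j)$, because $\Pi$ is compact. The cohomology of $\cK(f)/T^A$ is firm, since the underlying module is. We write $f\wedge f'$ for the minimum and $f\vee f'$ for the maximum.

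\begin{lemma}\label{lem:MV-alg}
If $f$, $f'$ and $f\wedge f'$ are finite, continuous and convex, then the sequence
\[
0\to\cK(f\wedge f')\to\cK(f)\oplus\cK(f')\to\cK(f\vee f')\to0
\]
is exact.
\end{lemma}

\begin{proof}
We argue one exponent $m$ at a time, and absorb $\ip m\cdot$ into $f$ and $f'$. Only surjectivity needs proof. It amounts to $\min(f\vee f')=c$, where $c=\max(\min f,\min f')$. The closed sets $\{f\leq c\}$ and $\{f'\leq c\}$ are non-empty. Their union $\{f\wedge f'\leq c\}$ is convex, hence connected, so they intersect.
\end{proof}

For a vertex $p$ of $\Pi$, let $I_p$ be the set of facets through $p$. Then $(\nu_i)_{i\in I_p}$ is a basis of $\Z^n$. Call an affine function $l$ \textbf{generic} if, for every $p$, its slope has no integer coordinate in this basis. In that case there are unique $m_p\in\Z^n$ and $k_p\in\R$ such that
\[
l_p:=l+\ip{m_p}\cdot+k_p=\sum_{i\in I_p}\alpha_i\ell_i,\qquad0<\alpha_i<1 .
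\]
The function $l_p$ is non-negative on $\Pi$ and vanishes only at $p$. Put $Y_p=T^{k_p}y^{m_p}$, and let $\vol$ be the standard generator of $\bigwedge^n\Q^n$.

\begin{lemma}\label{lem:affine-alg}
If $l$ is generic and $\delta\in\R$, then the inclusion $\bigoplus_p\Lambda_{>\delta}\,Y_p\otimes\vol\to\cK(l-\delta)$ is a quasi-isomorphism modulo $T^A$ for every $A$.
\end{lemma}

\begin{proof}
Define $\overline\cK$ like $\cK(l)$, with $\geq$ in place of $>$. Then $\cK(l-\delta)=\Lambda_{>\delta}\otimes\overline\cK$. By flatness and Lemma~\ref{lem:modT}, it suffices to treat $\bigoplus_p\Lz Y_p\otimes\vol\to\overline\cK$ modulo a single power of $T$.

For each $m$, the slope of $l+\ip m\cdot$ lies in the interior of exactly one maximal cone of the fan. Hence the monomials $Y_p\prod_{i\in I_p}z_i^{v_i}$ with $v_i\geq0$ run through each exponent exactly once. They form a $\Lz$-basis of the coefficient module of $\overline\cK$.

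Let $\kappa>0$ be the minimum of $\ell_i+l_p$ over $\Pi$, over all $p$ and over all $i\notin I_p$. If $i\notin I_p$, then $z_i$ sends each basis monomial belonging to $p$ to a multiple of $T^\kappa$. Therefore $\overline\cK/T^\kappa$ is the direct sum over $p$ of the complexes
\[
\Big((\Lz/T^\kappa)[z_i:i\in I_p]\cdot Y_p\otimes\textstyle\bigwedge^\bullet\Q^n,\ \ \sum_{i\in I_p}z_i\,\nu_i\wedge{}\Big).
\]
Each summand is the Koszul complex of the variables of a polynomial ring. Its cohomology is freely generated by $Y_p\otimes\vol$.
\end{proof}

\section{Floer complexes of functions on the polytope}\label{s:Floer}

\subsection{Weighted Floer complexes}

We keep $J$ fixed and perturb only the Hamiltonians. Call $H\in C^\infty(S^1\times M)$ \textbf{regular} if it is nondegenerate, its $1$-periodic orbits avoid $D$, and its Floer trajectories are cut out transversally. Regular Hamiltonians are dense, and the last condition can be achieved without changing the orbits or their actions \cite[Theorem 5.1]{FHS}.

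Let $CF(H)$ be the Floer complex over $\Lz/T^\hbar$, which counts only solutions with $E_{top}<\hbar$. If $\hbar=\infty$, the coefficient ring is $\Lz$ and all solutions are counted.

A sphere that bubbles off such solutions has $c_1\geq1$, so deleting it lowers the index by at least $2$. This excludes bubbling from moduli spaces of dimension at most one, also for families of monotone homotopies. The only possible exception is a sphere with $c_1=1$ attached to a trivial cylinder. But a non-constant sphere not contained in $D$ has $c_1\geq2$, because $\sum(u\cdot D_i)\nu_i=0$. A sphere with $c_1=1$ therefore lies in $D$ and misses the orbits.

Hence the classical construction \cite{HS} applies. Virtual counts of regular moduli spaces are ordinary signed counts \cite{Pa}, so we obtain the reductions modulo $T^\hbar$ of the complexes and maps in \cite{V21}.

\subsection{Homotopy colimits}

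Let $\cP$ be the set of pairs $a=(g,H)$ with $g\in C^0(\Pi)$, $H$ regular and $g\circ\mu<H$. We order it by
\[
(g,H)<(g',H')\iff H<g'\circ\mu .
\]
For every chain $a_0<\dots<a_p$ with $p\geq1$, choose a regular family of monotone homotopies from $H_0$ to $H_p$, parametrized by $[0,1]^{p-1}$. On the face $t_i=0$ it is the family of the chain with $a_i$ omitted. On the face $t_i=1$ it is broken at $H_i$. This is the usual inductive construction \cite{Pa,V21}. Each homotopy can be taken strictly increasing on some interval, and generic perturbation there gives regularity.

Counting rigid solutions gives maps $c_{a_0\dots a_p}\colon CF(H_0)\to CF(H_p)$ of degree $1-p$. Writing $c_a$ for the differential, they satisfy
\[
\sum_{i=0}^p\pm c_{a_i\dots a_p}c_{a_0\dots a_i}+\sum_{0<i<p}\pm c_{a_0\dots\wh a_i\dots a_p}=0 .
\]
That is, $a\mapsto CF(H)$ is a homotopy coherent diagram on $\cP$. The assignment $a\mapsto\cK(g)$ is a strict diagram.

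The homotopy colimit of such a diagram $F$ over a subset of $\cP$ is the bar complex $\bigoplus F(a_0)[p]$, summed over all chains $a_0<\dots<a_p$ in the subset. It is strictly functorial in the subset. If the subset is directed, its cohomology with any coefficients is the direct limit of the cohomologies of the $F(a)$.

For lower semicontinuous $f$, the set $\cP(f)=\{(g,H)\in\cP\mid H<f\circ\mu\}$ is directed. Let $S(f)$ and $B(f)$ be the homotopy colimits over $\cP(f)$ of $CF$ and of $\cK$, respectively. Both take increasing limits of functions to unions. The augmentation $B(f)\to\cK(f)$ is a quasi-isomorphism, also modulo $T^A$. We abbreviate $S(f_P)$ and $B(f_P)$ to $S(P)$ and $B(P)$.

\begin{lemma}\label{lem:S}
Let $A\leq\hbar$ be finite.
\begin{enumerate}
\item $H(S(P)/T^A)=SH_M(\mu^{-1}(P);\Lz/T^A)$. If $\hbar=\infty$, then also $H(\wh S(P))=SH_M(\mu^{-1}(P);\Lz)$. The restriction maps are induced by the inclusions $S(P)\subset S(P')$.
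\item $H(S(f)/T^A)$ is firm for every $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A cofinal sequence $a_1<a_2<\cdots$ in $\cP(f_P)$ is an acceleration datum for $\mu^{-1}(P)$. Its telescope is the subcomplex of $S(P)$ given by the chains $(a_j)$ and $(a_j,a_{j+1})$. The inclusion is a quasi-isomorphism modulo $T^A$, since both sides compute the same direct limit. For the completions use Lemma~\ref{lem:modT}.

For $P'\subset P$, choose cofinal sequences with $a_j<a_j'$. The restriction map of \cite{V21} is defined by the squares $a_j,a_{j+1},a'_j,a'_{j+1}$. The chains in these squares give a homotopy, inside $S(P')$, between that map and the inclusion.

(ii) Write $V(f)=H(S(f)/T^A)$. Then $V(f)=\varinjlim_{\delta\to0}V(f-\delta)$. Adding the constant $\delta$ to all Hamiltonians identifies $V(f-\delta)$ with $V(f)$, and turns the map $V(f-\delta)\to V(f-\delta')$ into multiplication by $T^{\delta-\delta'}$. The direct limit is therefore $\Lp\otimes V(f)$.
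\end{proof}

\subsection{The Mayer--Vietoris property for functions}

We use the following result of Varolg\"une\c s \cite[Section 4.1]{V21}. Let $F,F'$ be nondegenerate Hamiltonians such that the sets $\{F<F'\}$ and $\{F>F'\}$ have disjoint closures in $S^1\times M$. Suppose that no graph of a $1$-periodic orbit of $F\wedge F'$, $F$, $F'$ or $F\vee F'$ meets both sets. Then the square of Floer complexes of these four Hamiltonians has acyclic total complex.

\begin{prop}\label{prop:MV}
For lower semicontinuous $f,f'$ and finite $A\leq\hbar$, the total complex of
\[
S(f\wedge f')\to S(f)\oplus S(f')\to S(f\vee f')
\]
is acyclic modulo $T^A$.
\end{prop}

\begin{proof}
By passing to increasing limits, we may assume that $f$ and $f'$ are finite and continuous. Index the four functions $f\wedge f',f,f',f\vee f'$ as $f_v$, $v\in\{0,1\}^2$, and let $\delta>0$.

Choose smooth $\varphi,\varphi'$ within $\delta$ of $f,f'$ such that $\{\varphi<\varphi'\}$ and $\{\varphi>\varphi'\}$ are a positive distance apart. For this, start from any close smooth approximations and compose their difference with a function that is close to the identity and vanishes near $0$. Let $\varphi_v$ be the corresponding four functions.

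The flow of $\varphi_v\circ\mu$ preserves $\mu$. So for a generic, sufficiently small $k\in C^\infty(S^1\times M)$, the Hamiltonians $\varphi_v\circ\mu+k$ satisfy the hypotheses of the result quoted above. Their square is acyclic, also modulo $T^A$.

Now take regular Hamiltonians $H_v$ within $\delta/10$ of $\varphi_v\circ\mu-(4-|v|)\delta$, and put $g_v=\varphi_v-(\frac92-|v|)\delta$. The elements $a_v=(g_v,H_v)\in\cP(f_v)$ form a square in $\cP$. Its Hamiltonians are within $5\delta$ of those of the acyclic square. By continuation, multiplication by $T^{10\delta}$ on its total cohomology factors through that of the acyclic square, and hence vanishes.

This total cohomology is also that of the square of homotopy colimits over the sets $\{a\leq a_v\}$. Every finite subset of $\cP(f_v)$ lies in $\{a\leq a_v\}$ once $\delta$ is small. So the cohomology in the statement is annihilated by $\Lp$. It is firm by Lemma~\ref{lem:S}, so it is zero.
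\end{proof}

\section{Thimbles of prescribed order}\label{s:thimbles}

\subsection{Cap data}

\begin{defin}
A \textbf{cap datum} for $(g,H)$ consists of smooth families of Hamiltonians $(H_s)_{s\in\R}$ and $(G_s)_{s\geq0}$ such that:
\begin{enumerate}
\item $H_s=0$ for $s\leq0$, $H_s=H$ for $s\gg0$, and $G_s=H_s$ for $s\geq1$;
\item $G_0\geq g\circ\mu$;
\item $\partial_sG_s\geq\frac14|d(G_s-H_s)|^2$ for all $s\geq0$, with strict inequality for $s\leq1$.
\end{enumerate}
\end{defin}

The family $G_s$ serves only to estimate energies. Cap data form a convex set. This set is stable under small perturbations of $H_s$ on $0<s<1$, and under gluing with monotone homotopies.

Cap data exist whenever $g\circ\mu<H$. Indeed, take
\begin{equation}\label{eq:model}
G_s=H-\eta(s),\qquad H_s=\rho(s)G_s .
\end{equation}
Here $\rho$ increases from $0$ to $1$ on a short interval $[0,\epsilon]$, and $\eta$ decreases from a small positive value to $0$, with $-\eta'>\frac14\max|dH|^2$ on $[0,\epsilon]$ and $\eta'<0$ on $[0,1]$.

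A \textbf{thimble} is a finite energy solution $u$ of the Floer equation for $H_s$. It is holomorphic for $s\leq0$, so it extends over $z=0$, and it converges to an orbit $x$ of $H$. Its topological energy is $\int u^*\omega+\int H(x)\,dt$. For $s\geq0$,
\[
\frac d{ds}\Big(\int_{[0,s]\times S^1}u^*\omega+\int_0^1G_s(u)\,dt\Big)=\int_0^1\big(|\partial_su|^2+d(G_s-H_s)(\partial_su)+\partial_sG_s\big)dt .
\]
The integrand is non-negative by (iii). Hence
\begin{equation}\label{eq:cap}
\int_{s\geq0}u^*\omega+\int_0^1H(x)\,dt\ \geq\ \int_0^1g\big(\mu(u(0,t))\big)\,dt .
\end{equation}

\subsection{Twisting, index and energy}

Fix a smooth function $\tau$ with $\tau(s)=s$ for $s\leq-1$ and $\tau(s)=0$ for $s\geq0$. For $m\in\Z^n$, the \textbf{twist} of a thimble $u$ is
\[
u^m(s,t)=e^{-2\pi(\tau(s)+it)m}\cdot u(s,t).
\]
Near the origin it equals $z^{-m}\cdot u$, which extends holomorphically over $0$. Since $\T_\C$ preserves $J$, twisting is a bijection onto the set of finite energy solutions for the Hamiltonian
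\[
(1-\tau'(s))\ip m\mu+H_s(t,e^{2\pi imt}\,\cdot\,).
\]
Let $\cN_m$ be the moduli space of these solutions; it is an ordinary PSS moduli space. The open subset $\cN_m^\circ$ where $u^m(0)\in\T_\C$ corresponds to the thimbles of order $m$.

For a thimble $u$ of order $m$, put $\cE(u)=E_{top}(u^m)$ and $\ind u=\ind u^m$. Let $k(u)$ be the intersection multiplicity of $u$ with $D$ at $0$. Let $|x|_u$ be the degree of $x$ capped by $u$, which is the index of the untwisted problem.

\begin{lemma}\label{lem:energy}
Let $u$ be a thimble of order $m$ for a cap datum for $(g,H)$. Then:
\begin{enumerate}
\item $\ind u=|x|_u-2k(u)$;
\item $\cE(u)=\int_{|z|=r}u^*\vartheta+\int_{|z|\geq r}u^*\omega+\int_0^1H(x)\,dt$, for any $r<1$ such that $u$ avoids $D$ on $0<|z|\leq r$;
\item $\cE(u)\geq\min_\Pi(\ip m\cdot+g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Over $\C^*$, twisting identifies the two pull-backs of $TM$ and the two linearized operators. It preserves the $\T_\C$-invariant section of $\det TM$, whose divisor is $D$. At the origin this section vanishes to order $k(u)$ along $u$, and does not vanish along $u^m$. So the relative Chern numbers differ by $k(u)$.

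Let $w=z^{-m}\cdot u$ on the unit disk. There $u^m$ is homotopic to $w$ relative to the boundary. On $s\geq0$ we have $(u^m)^*\omega=u^*\omega-d(\ip m{\mu\circ u}\,dt)$. Hence
\begin{equation}\label{eq:E}
\cE(u)=\int_{|z|\leq1}w^*\omega+\int_0^1\ip m{\mu(u(0,t))}\,dt+\int_{s\geq0}u^*\omega+\int_0^1H(x)\,dt .
\end{equation}
The first term is non-negative because $w$ is holomorphic. So (iii) follows from \eqref{eq:cap}.

For (ii), note that $u$ and $w$ have the same intersections with $D$ away from $0$, that $w(0)\notin D$, and that $u^*\vartheta-w^*\vartheta=\ip m{\mu\circ u}\,dt$ on the unit circle. Applying \eqref{eq:Stokes} to $u$ and to $w$ shows that the first two terms of \eqref{eq:E} add up to $\int_{|z|=r}u^*\vartheta+\int_{r\leq|z|\leq1}u^*\omega$. If the unit circle meets $D$, use slightly smaller circles and pass to the limit.
\end{proof}

\subsection{Constraints and transversality}

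Let $\epsilon_1,\dots,\epsilon_n$ be the coordinate circles in $\T$, and let $\gamma_i$ be the circle $t\mapsto t\nu_i$. Choose compact oriented surfaces $\beta_i\to\T$ with $\partial\beta_i=\gamma_i-\sum_j\nu_{ij}\epsilon_j$.

Let $(\cC,\partial)$ be the free graded commutative algebra over $\Q$ on the symbols $\epsilon_j,\gamma_i,\beta_i$, with this boundary operator. It contains $\bigwedge^\bullet\Q^n$ as the subalgebra generated by the $\epsilon_j$. Using addition in $\T$, a word $Z$ in the generators defines a compact oriented manifold with corners and a smooth map $\iota_Z\colon Z\to\T$.

On $\cO(g)\otimes\cC$ consider the differential $\partial_W=\partial+\sum_iz_i\gamma_i$. Since $\partial\big(\sum z_i\beta_i\big)=\sum z_i\gamma_i-\sum z_i\nu_i$, we have
\begin{equation}\label{eq:exp}
\partial_W\big(e^{-\sum z_i\beta_i}\,\alpha\big)=e^{-\sum z_i\beta_i}\,d_W\alpha\qquad\text{for }\alpha\in\cK(g).
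\end{equation}
The exponential is a formal sum with finitely many terms in each dimension.

For every chain $a_0<\dots<a_p$ in $\cP$ with $p\geq0$, choose a family of cap data for $(g_0,H_p)$, parametrized by $(t_0,\dots,t_{p-1})\in[0,1]^p$. On the face $t_i=0$ it is the family of the chain with $a_i$ omitted. On the face $t_i=1$ it is broken at $H_i$, into the cap data of $a_0<\dots<a_i$ and the homotopies of $a_i<\dots<a_p$. Such families exist by induction on $p$, using gluing and convexity.

From now on $\cN_m$ denotes the parametrized moduli space. We make the choices generic, so that for all $m$ and on all faces of the cube:
\begin{itemize}
\item[(G1)] $\cN_m$ is regular, and evaluation at $0$ is transverse to all orbits of $\T_\C$;
\item[(G2)] the map $\cN_m^\circ\to\T$, $u\mapsto\theta(u^m(0))$, is transverse to every stratum of every word $Z$;
\item[(G3)] no thimble maps the unit disk into $D$.
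\end{itemize}
This is possible because perturbing $H_s$ on $0<s<1$ produces arbitrary inhomogeneous terms on an open subset of the domain. By unique continuation, the universal moduli space is then regular, and its evaluation map at any finite set of points is a submersion (compare \cite[Section 3.4]{MS}). The Sard--Smale theorem gives the countably many conditions (G1) and (G2). For (G3), evaluate at $k$ points of the disk: generically, on components of dimension less than $2k$, these points are never all mapped to $D$.

We orient all the spaces $\cN_m$ by the orientation line of the untwisted asymptote $x$. Recall from \cite{FH} that the determinant line of any Cauchy--Riemann operator over the plane with the asymptotics of $x$ is identified with this line, by gluing complex linear operators over spheres. These identifications respect complex linear vanishing conditions at the origin.

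Finally, set
\[
\cM(m,Z)=\{(u,\xi)\in\cN_m^\circ\times Z\mid\theta(u^m(0))=\iota_Z(\xi)\}.
\]
Its dimension at $(u,\xi)$ is $\ind u+p+\dim Z-n$.

\subsection{The comparison map}

\begin{prop}\label{prop:compact}
Let $T^cy^m\in\cO(g_0)$ and $A<\hbar$, and consider the part of $\cM(m,Z)$ where $c+\cE(u)\leq A$. Its zero-dimensional part is finite. Its one-dimensional part compactifies to a manifold whose boundary consists of the rigid configurations of three types:
\begin{itemize}
\item[(a)] those with one breaking, or with parameter on a face $t_i=0$;
\item[(b)] the points of $\cM(m,\partial Z)$;
\item[(c)] the points of $\cM(m+\nu_i,\gamma_iZ)$, for $1\leq i\leq N$.
\end{itemize}
At an end of type (c), $\cE$ drops by $c_i$, and the orientations differ by a sign that is independent of $i$ and $m$.
\end{prop}

\begin{proof}
\textbf{Step 1: the limit near the origin.} Let $(u_j,\xi_j)$ be a sequence in a part of dimension $d\leq1$. Letting $r\to0$ in Lemma~\ref{lem:energy}(ii) gives $\cE(u_j)=E_{top}(u_j)+\ip m{\mu(u_j(0))}$, so the energies are bounded. After passing to a subsequence, $\xi_j$ and the parameters converge. Moreover, $u_j$ converges in the Gromov--Floer sense to a thimble $u$, followed by a chain of cylinders, with sphere bubbles attached.

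By (G3), we can choose $r$ so that on $0<|z|\leq r$ there is no bubbling and $u$ avoids $D$. The intersection numbers of $u_j|_{|z|\leq r}$ with the $D_i$ are eventually constant. So by \eqref{eq:factor}, on $|z|\leq r$,
\[
u_j(z)=z^m\prod_{k=1}^q(z-\zeta_{j,k})^{\nu_{i_k}}\cdot\psi_j(z),\qquad0\neq\zeta_{j,k}\longrightarrow0,
\]
where $q$ and the $i_k$ are fixed and $\psi_j$ takes values in $\T_\C$.

The maps $\psi_j$ converge on $|z|=r$. By the maximum principle, applied to their coordinates and to the inverses of these, they converge on the whole disk to a $\T_\C$-valued map $\psi$. Thus $u=z^{m'}\psi$ has order $m'=m+\sum_k\nu_{i_k}$. Furthermore,
\[
\theta(\psi_j(0))=\iota_Z(\xi_j)-\sum_k\frac{\arg(-\zeta_{j,k})}{2\pi}\,\nu_{i_k}.
\]
Passing to a further subsequence, we see that $u$ defines a point of $\cM(m',\gamma_{i_1}\cdots\gamma_{i_q}Z)$.

\textbf{Step 2: counting dimensions.} Let $\Sigma$ be the total class of the bubbles outside $|z|\leq r$. By Lemma~\ref{lem:energy}(ii) and \eqref{eq:Stokes}, for large $j$,
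\[
c+\cE(u_j)=\Big(c+\sum_kc_{i_k}+\cE(u)\Big)+\omega(\Sigma)+\sum_{\text{cylinders}}E_{top}.
\]
The bracket is positive by Lemma~\ref{lem:energy}(iii), because $T^cy^m\prod_kz_{i_k}\in\cO(g_0)$. The cylinders have non-negative energy. So $\omega(\Sigma)<\hbar$, and every sphere contributing to $\Sigma$ has $c_1\geq1$.

The bubble tree at the origin has Chern number $k(u_j)+q-k(u)$, since $D$ is Poincar\'e dual to $c_1$. Lemma~\ref{lem:energy}(i) therefore gives
\[
\ind u_j=\ind u+2q+2c_1(\Sigma)+\sum_{\text{cylinders}}\ind .
\]
The dimension of the constraint has grown by $q$. Delete the bubbles and any trivial cylinders. What remains lies in a regular moduli space of dimension
\[
d-q-2c_1(\Sigma)-e,
\]
where $e$ is the number of breakings plus the codimensions of the faces $t_i=0$ and of the stratum of $Z$ that have been reached.

This number is non-negative. So $\Sigma=0$ and $q+e\leq d$. If $q=e=0$, the twists $u_j^m$ converge and the limit lies in $\cM(m,Z)$. This proves finiteness for $d=0$. For $d=1$, the case $e=1$ gives (a) and (b), where the usual gluing theory applies. The case $q=1$ gives (c).

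\textbf{Step 3: the ends of type (c).} No gluing is needed here. Let $u$ have order $m+\nu_i$. Then $u^m=z^{\nu_i}\cdot u^{m+\nu_i}$ near $0$, so $u^m$ is a point of the manifold $\cN_m$ that meets the smooth part of $D_i$ simply at $0$. Every nearby element of $\cN_m$ has the form $(z-\zeta)^{\nu_i}\psi(z)$ near the origin. Here $\zeta\in\C$ and $\psi(0)\in\T_\C$ are smooth functions on $\cN_m$.

By (G1), $\zeta$ is a submersion along its zero set. This zero set is a neighborhood of $u$ in $\cN^\circ_{m+\nu_i}$, and its complement lies in $\cN_m^\circ$. Write $-\zeta=\varrho e^{2\pi i\phi}$. The constraint becomes
\[
\theta(\psi(0))+\phi\,\nu_i=\iota_Z(\xi),
\]
which extends smoothly to the real blow-up $\varrho\geq0$. At $\varrho=0$, after replacing $\phi$ by $-\phi$, it is the equation defining $\cM(m+\nu_i,\gamma_iZ)$. That equation is transverse by (G2).

So each rigid point of $\cM(m+\nu_i,\gamma_iZ)$ is the limit of exactly one end. A sequence with $q=1$ in Step~1 eventually lies in this end, because $u_j^m=(z-\zeta_j)^{\nu_i}\psi_j$ converges to $z^{\nu_i}\psi$. The change in $\cE$ was computed in Step~2. Finally, the zero set of $\zeta$ is cut out by a complex linear condition at the origin. Hence $\cN_m$ is oriented as $\C\times\cN^\circ_{m+\nu_i}$, for all $i$ and $m$.
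\end{proof}

For $\alpha y^m\in\cO(g_0)$ and a word $Z$, define
\[
\widetilde\Psi_{a_0\dots a_p}(\alpha y^m\otimes Z)=\sum\pm\,\alpha\,T^{\cE(u)}\,x\ \in CF(H_p).
\]
The sum runs over the rigid points of $\cM(m,Z)$ with $\val\alpha+\cE(u)<\hbar$, and $x$ is the asymptote of $u$. The coefficients lie in $\Lz$ by Lemma~\ref{lem:energy}(iii), and the sum converges by Proposition~\ref{prop:compact}.

Permuting the factors of $Z$ changes the count by the Koszul sign, so $\widetilde\Psi$ is defined on $\cO(g_0)\otimes\cC$. It vanishes if $\dim Z>n$, because $\cN_m$ has no components of negative dimension. We may therefore put
\[
\Psi_{a_0\dots a_p}(\alpha)=\widetilde\Psi_{a_0\dots a_p}\big(e^{-\sum z_i\beta_i}\alpha\big),\qquad\alpha\in\cK(g_0).
\]
By Lemma~\ref{lem:energy}(i), this map has degree $-p$.

The ends of types (b) and (c) are the two kinds of boundary of a fiber product over $\T$. Together they contribute $\widetilde\Psi\circ(\partial\pm\sum z_i\gamma_i)$, with a universal sign. The Koszul complexes of $W$ and $-W$ are isomorphic, through multiplication by $(-1)^k$ on $\bigwedge^k\Q^n$, so we may assume that this sign is $+$. Then Proposition~\ref{prop:compact} and \eqref{eq:exp} give
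\[
\sum_{i=0}^p\pm c_{a_i\dots a_p}\Psi_{a_0\dots a_i}+\sum_{0\leq i<p}\pm\Psi_{a_0\dots\wh a_i\dots a_p}=\pm\Psi_{a_0\dots a_p}\circ d_W ,
\]
with the standard signs coming from the boundary of the cube. In other words, $\Psi$ is a morphism of homotopy coherent diagrams. It induces chain maps
\[
\Psi\colon B(f)\to S(f),
\]
which commute strictly with the inclusions for $f\leq f'$. The same argument, applied to a path of cap data, shows that the homotopy class of $\Psi_a\colon\cK(g)\to CF(H)$ does not depend on the cap datum.

\section{Computations of relative symplectic cohomology}\label{s:proofs}

Fix a finite $A\leq\hbar$. Let $C(f)$ be the cone of $\Psi\colon B(f)/T^A\to S(f)/T^A$, and let $h(f)$ be its cohomology. We have established three properties.
\begin{itemize}
\item $h(f)$ is firm.
\item If $f_j$ increases to $f$, then $h(f)=\varinjlim h(f_j)$.
\item If $f$, $f'$ and $f\wedge f'$ are finite, continuous and convex, there is an exact triangle
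\[
h(f\wedge f')\to h(f)\oplus h(f')\to h(f\vee f')\to{}.
\]
This follows from Lemma~\ref{lem:MV-alg} and Proposition~\ref{prop:MV}.
\end{itemize}

\subsection{Affine functions}

\begin{prop}\label{prop:affine}
If $l$ is affine, then $h(l)=0$.
\end{prop}

\begin{proof}
Every affine function is an increasing limit of generic ones, so assume that $l$ is generic. Then $l\circ\mu$ is nondegenerate, and its $1$-periodic orbits are the fixed points of the torus, one for each vertex $p$. They have even degree, because the linearized flows are unitary.

Fix $\delta>0$. We choose a regular $H$ close to $l\circ\mu-\delta$ whose orbits are constant and have the same actions. To obtain it, first compose with a small Hamiltonian diffeomorphism that moves the fixed points off $D$, and then perturb as in \cite{FHS}. The complex $CF(H)$ has zero differential and a basis $(x_p)$. Put $a=(l-2\delta,H)$. We claim that, if the perturbation is small enough,
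\begin{equation}\label{eq:leading}
\Psi_a(\alpha Y_p\otimes\vol)=\alpha T^{-\delta}\big(\pm x_p+\text{terms with coefficients in }\Lp\big),\qquad\alpha\in\Lambda_{>2\delta}.
\end{equation}

The word $\vol$ is the torus $\T$ itself, so it imposes no constraint. By (G1), the left side of \eqref{eq:leading} thus counts all rigid elements of $\cN_{m_p}$. We may compute it with any generic cap datum. We take a small perturbation of the datum \eqref{eq:model} of the invariant Hamiltonian $l\circ\mu-\delta$.

For the invariant datum itself, choose $\tau_0$ with $\tau_0'=1-\rho$ and $\tau_0(s)=s$ for $s\leq0$. The map $u\mapsto\hat u=e^{-2\pi(\tau_0(s)+it)m_p}\cdot u$ identifies $\cN_{m_p}$, including its linearized operators, with the space of thimbles for the monotone homotopy $\rho(s)\,l_p\circ\mu$. The maps $\hat u$ and $u^{m_p}$ are homotopic with fixed asymptote. Hence
\[
k_p+\delta+E_{top}(u^{m_p})=E_{top}(\hat u)=\int|\partial_s\hat u|^2+\int\rho'(s)\,l_p(\mu(\hat u))\ \geq\ 0,
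\]
with equality only for the constant map at the fixed point over $p$.

This constant solution has index $0$, because the coefficients $\alpha_i$ of $l_p$ lie in $(0,1)$. The Hessian of $l_p\circ\mu$ at this point is positive definite, so the linearized form of the same energy identity shows that the kernel is zero. The solution is therefore regular.

Non-trivial Floer cylinders and spheres have positive energy. By Gromov--Floer compactness and the implicit function theorem, every sufficiently small perturbation of the datum has exactly one solution with $k_p+\delta+E_{top}\leq0$. It is rigid, is asymptotic to $x_p$, and satisfies equality. This proves \eqref{eq:leading}.

By \eqref{eq:leading}, the restriction of $\Psi_a$ to $\bigoplus_p\Lambda_{>2\delta}Y_p\otimes\vol$ is a direct sum of maps $T^{-\delta}\colon\Lambda_{>2\delta}\to\Lz$, followed by an invertible matrix. Modulo $T^A$, its kernel and cokernel are annihilated by $T^{2\delta}$. By Lemma~\ref{lem:affine-alg}, so is the cohomology of the cone of $\Psi_a$ modulo $T^A$.

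As $\delta\to0$, the elements $a$ are cofinal in $\cP(l)$. So $\Lp$ annihilates $h(l)$. Since $h(l)$ is firm, it is zero.
\end{proof}

\subsection{Convex functions}

\begin{prop}\label{prop:convex}
If $f\colon\Pi\to(-\infty,\infty]$ is convex and lower semicontinuous, then $h(f)=0$.
\end{prop}

\begin{proof}
Such an $f$ is an increasing limit of maxima of finitely many affine functions. So let $f$ be a maximum of $k$ affine functions. We use induction on $k$; the case $k=1$ is Proposition~\ref{prop:affine}.

For $k\geq2$ write $f=l_0\vee l_1\vee g$, where $g$ is the maximum of the remaining functions and is omitted if $k=2$. For $0\leq s\leq s'\leq1$ put
\[
l_s=(1-s)l_0+sl_1,\qquad f_{s,s'}=l_s\vee l_{s'}\vee g .
\]
By induction, $h(f_{s,s}-\delta)=0$ for all $s$ and $\delta$. At each point of $\Pi$, the value $l_s$ is monotone in $s$. So for $s\leq s'\leq s''$,
\[
f_{s,s'}\wedge f_{s',s''}=f_{s',s'},\qquad f_{s,s'}\vee f_{s',s''}=f_{s,s''}.
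\]
Let $\delta>0$ and let $0=s_0<\dots<s_q=1$ be a subdivision. Applying the exact triangle repeatedly shows that
\[
\bigoplus_jh(f_{s_j,s_{j+1}}-\delta)\to h(f-\delta)
\]
is an isomorphism.

If the subdivision is fine enough, then $f_{s_j,s_{j+1}}-\delta\leq f_{s_j,s_j}\leq f$ for all $j$. Each summand then maps to $h(f)$ through $h(f_{s_j,s_j})=0$. Hence $h(f-\delta)\to h(f)$ is zero for every $\delta>0$. Since $h(f)=\varinjlim h(f-\delta)$, we get $h(f)=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:res}}

\paragraph{Convex sets.}
If $P$ is convex or empty, then $f_P$ is convex. By Proposition~\ref{prop:convex}, both arrows in
\[
\cK(P)\longleftarrow B(P)\longrightarrow S(P)
\]
are quasi-isomorphisms modulo $T^A$.

\paragraph{Compact sets.}
For arbitrary $P$ consider
\begin{equation}\label{eq:Cech}
\check C(P;\cK)\longleftarrow\check C(P;B)\longrightarrow\check C(P;S)\longleftarrow S(P).
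\end{equation}
Modulo $T^A$, the left arrow is a quasi-isomorphism because $B\to\cK$ is one. The right arrow is one by Proposition~\ref{prop:MV}, applied to functions of the form $f_P$, and induction on the number of sets in a cover.

The cone of the middle arrow is $\check C(P;C)$. Suppose first that $P$ is a subcomplex of the $k$-th subdivision. For $j>k$ it is a full subcomplex of the $j$-th subdivision, so it meets each simplex in a single face or not at all. Hence $\check C_j(P;C)$ is acyclic by the convex case, and so is $\check C(P;C)$.

In general, $P$ is the decreasing intersection of the sets $P_k$, where $P_k$ is the union of the simplices of $\cU_k$ that meet $P$. For every simplex $\sigma$, the functions $f_{P_k\cap\sigma}$ increase to $f_{P\cap\sigma}$. Therefore $\check C(P;C)=\varinjlim_k\check C(P_k;C)$ is acyclic.

For a finite cover of $P$ by compact convex sets, the analogue of \eqref{eq:Cech} consists of quasi-isomorphisms modulo $T^A$ directly by the convex case.

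Together with Lemma~\ref{lem:S}(i), this proves Theorem~\ref{thm:general}(i). If $\hbar=\infty$, all the complexes are torsion-free over $\Lz$. Lemma~\ref{lem:modT} then shows that all the arrows remain quasi-isomorphisms after completion, which proves Theorem~\ref{thm:main}. Every arrow is a map of presheaves, which proves Theorem~\ref{thm:res}.

\paragraph{Small torsion.}
It remains to prove Theorem~\ref{thm:general}(ii) when $\hbar<\infty$. Put $r=\hbar/2>r(P)$ and write $T^r=\sum g_jW_j$ with $g_j\in\wh\cO_{\geq0}(P)$. Contraction with $(g_1,\dots,g_n)$ is a null-homotopy of $T^r$ on $\wh\cK(P)$.

Let $SC$ be the complete, torsion-free complex defining $SH_M(\mu^{-1}(P);\Lz)$. By part (i), $T^r$ annihilates $H(SC/T^{2r})$. So each cycle $x\in SC$ satisfies $T^rx=dy+T^{2r}x'$, and $x'$ is again a cycle. Iterating this and using completeness shows that $T^rx$ is a boundary.

Thus $T^r$ annihilates $H(F)$ both for $F=SC$ and for $F=\wh\cK(P)$. For such an $F$, the universal coefficient sequences show that $H(F)$ is the image of $H(F/T^{2r})\to H(F/T^r)$. The isomorphisms of part (i) come from chain maps defined modulo $T^\hbar$, so they identify the two images. \qed

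\section{Torsion and stable displacement energy}\label{s:torsion}

For $\CP^n$ we have $W_j=y_j-z_0$, where $z_0=T/(y_1\cdots y_n)$. In this section $z$ is a formal variable. The substitution $y_i\mapsto z$ sends every $W_j$ to $z-Tz^{-n}$.

\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}]
Let $P$ be the moment image of $E(a)$. Then
\[
\cO(P)=\bigoplus_m\Lambda_{>\|m\|}\,y^{-m},\qquad\|m\|=\max(0,a_1m_1,\dots,a_nm_n).
\]
After a change of basis in $\Q^n$, the complex $\cK(P)$ is the Koszul complex of the sequence $y_1-y_n,\dots,y_{n-1}-y_n,\ y_n-z_0$.

For $\lambda\geq0$, the $\Q$-span of the monomials $y^{-m}$ with $\|m\|\leq\lambda$ is a free $\Q[y_1,\dots,y_n]$-module of rank one. Its generator has $m_i=\lfloor\lambda/a_i\rfloor$. The first $n-1$ elements of the sequence are regular on this module. Since $\sum_i\lfloor\lambda/a_i\rfloor=\#\{j\geq1\mid\lambda_j\leq\lambda\}$, the quotient is the span of the $z^{-j}$ with $\lambda_j\leq\lambda$.

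Filtering by the discrete set of values of $\|m\|$, we deduce that $y_i\mapsto z$ induces a quasi-isomorphism from the Koszul complex of these $n-1$ elements on $\cO(P)$ to
\[
R=\bigoplus_{j\in\Z}\Lambda_{>\lambda_j}\,z^{-j}.
\]
Hence $\cK(P)$ is quasi-isomorphic to the two-term complex $z-Tz^{-n}\colon R\to R$. By Lemma~\ref{lem:modT}, the same holds for the completions.

Put $e_j=T^{\lambda_j}z^{-j}$. Then $(z-Tz^{-n})e_{j+1}$ is the right side of \eqref{eq:zigzag}. The sources $e_{j+1}$ and the targets $e_j$ with $j\geq0$ span a subcomplex. Since $\lambda_{j+n}\leq\lambda_j+a_n$ for all $j$, the differential of the quotient complex is congruent to $e_{j+1}\mapsto e_j$ modulo $T^{1-a_n}$. So the quotient has acyclic completion. The completed map \eqref{eq:zigzag} is injective, as one sees from the first non-zero coefficient. This proves the first two assertions.

Suppose now that $\lambda_{n+1}<1$. The counting function $\sum_i\lfloor\lambda/a_i\rfloor$ is superadditive, so $\lambda_{j+n+1}\leq\lambda_j+\lambda_{n+1}$. Hence the map $e_j\mapsto e_j-T^{1+\lambda_j-\lambda_{j+n+1}}e_{j+n+1}$ is congruent to the identity modulo $T^{1-\lambda_{n+1}}$, and is an automorphism of the completion. Up to this automorphism, \eqref{eq:zigzag} is diagonal with entries $T^{\lambda_{j+1}-\lambda_j}$. These exponents are at most $a_1$, so the cokernel is the stated direct sum.
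\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
(i) If $T^r$ lies in the ideal $(W_1,\dots,W_n)$, it is null-homotopic on $\wh\cK(P)$, as in Section~\ref{s:proofs}. Conversely, suppose that $T^r$ annihilates the cohomology. Applying it to the class of $T^\epsilon\otimes\vol$ shows that $T^{r+\epsilon}$ lies in the ideal, for every $\epsilon>0$.

(ii) Put $\lambda_j=c_j^{GH}(X)$ for $j\geq1$ and $\lambda_j=0$ for $j\leq0$. For every $m\in\Z^n$ with $\sum m_i=j$ we have $\max_P\ip m\cdot\geq\lambda_j$, because replacing the negative entries of $m$ by $0$ does not change the maximum. So $y_i\mapsto z$ maps $\wh\cO_{\geq0}(P)$ to the completion $\wh R_{\geq0}$ of $\bigoplus_j\Lambda_{\geq\lambda_j}z^{-j}$.

If $T^r$ lies in the ideal, it follows that $T^r=(z-Tz^{-n})g$ for some $g=\sum g_jz^{-j}\in\wh R_{\geq0}$. Comparing coefficients gives $g_1-Tg_{-n}=T^r$, and $g_{j+1}=Tg_{j-n}$ for $j\neq0$. For $j\leq0$ the coefficient $g_j$ is then divisible by every power of $T$, so it vanishes. Therefore
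\begin{equation}\label{eq:g}
g=\sum_{l\geq0}T^{r+l}z^{-(n+1)l-1}.
\end{equation}
This series lies in $\wh R_{\geq0}$ if and only if the numbers $r+l-\lambda_{(n+1)l+1}$ are non-negative and tend to infinity. Their non-negativity, together with (i), gives the second inequality. The first is \cite[Theorem 1.11]{DG}.

(iii) For an ellipsoid we have $\lambda_j=j/\sum_i a_i^{-1}+O(1)$. So the numbers above tend to infinity exactly when $\sum1/a_i>n+1$. If this fails, no $r$ is possible and the capacity is infinite.

If it holds and $r$ is at least the supremum in (ii), then \eqref{eq:g} lies in the ring $\wh R_{\geq0}$. Multiplication by it is a null-homotopy of $T^r$ on the completion of the two-term complex from the previous proof. Hence the capacity is at most $r$.
\end{proof}

\begin{exam}[Balls and ellipsoids in other toric manifolds]\label{ex:vertex}
Let $M$ be any closed toric manifold, with coordinates such that $\ell_j=b_j$ for $j\leq n$. Let $P=\{b\geq0,\ \sum b_j/a_j\leq1\}$ with $a_1\leq\dots\leq a_n$. Assume that $\ell_i>a_n$ on $P$ for all $i>n$, and that $2a_1<\hbar$.

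Then $W_j=y_j\big(1+\sum_{i>n}\nu_{ij}z_i/y_j\big)$, and the bracket is a unit of $\wh\cO_{\geq0}(P)$. So $r(P)\leq a_1$, and $\wh\cK(P)$ is isomorphic to the completed Koszul complex of $y_1,\dots,y_n$. As in the proof of Theorem~\ref{thm:ellipsoid}, the latter reduces to $z\colon\wh R\to\wh R$. Theorem~\ref{thm:general}(ii) gives
\[
SH^*_M(\mu^{-1}(P);\Lz)\cong\bigoplus_{j\geq0}\Lambda_{(0,\lambda_{j+1}-\lambda_j]}.
\]
\end{exam}

\begin{exam}[Polydisks]\label{ex:polydisk}
Let $M=S^2\times S^2$ with factors of area $1$, and let $P=[0,a]\times[0,a']$ with $0<a\leq a'<\frac12$. Here $W_j=y_j(1-Ty_j^{-2})$, and the bracket is again a unit.

The Koszul complex of $y_1,y_2$ on $\cO(P)$ splits according to the exponent $m\in\Z^2$ of its term $y^{-m}\otimes\vol$. For $m\in\Z_{\geq0}^2$ the summand is the Koszul complex of $T^a,T^{a'}$ on $\Lp$. The other summands are contractible. Hence both the even and the odd part of $SH^*_M(\mu^{-1}(P);\Lz)$ are isomorphic to $\bigoplus_{m\in\Z^2_{\geq0}}\Lambda_{(0,a]}$. In particular, the vanishing in odd degrees found in \cite{DG} does not extend to all convex sets.
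\end{exam}

\end{document}
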